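\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\dv}{{\rm div}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\parindent=2em

\title{Rational torsion in elliptic curves and the\\
logarithmic derivative of a modular unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Agashe: a rational point of prime
order $r \nmid 6N$ on an elliptic curve over~$\Q$ of square free
conductor~$N$ forces the cuspidal subgroup of~$J_0(N)$ to have order
divisible by~$r$. When the curve is optimal, the proof exhibits the
point as a multiple of an explicit cuspidal divisor class.
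\end{abstract}

\section{Introduction}

Fix an elliptic curve~$A'$ over~$\Q$ whose conductor~$N$ is square
free. Write $X$ for the modular curve~$X_0(N)$ over~$\Q$ and $J$ for
its Jacobian. By the modularity theorem~\cite{bcdt}, $A'$ corresponds
to a newform $f = \sum_{n \geq 1} a_n q^n$ of weight~$2$
on~$\Gamma_0(N)$. Let $A$ be the optimal curve isogenous to~$A'$, with
modular parametrization $\pi : X \to A$. Optimality means that the map
$\pi^* : A = \Pic^0(A) \to J$ is injective, and we identify $A$ with
its image. The classes of degree zero divisors supported on the cusps
form the {\em cuspidal subgroup}~$C$ of~$J$, a finite group.

The purpose of this article is to give a simple proof of the
following result.

\begin{thm} \label{thm:main}
Let $r$ be a prime with $r \nmid 6N$. \\
(i) If $A(\Q)$ contains a point of order~$r$, then
$A(\Q)[r] \subseteq C$; hence the orders of $A \cap C$ and of~$C$ are
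divisible by~$r$. \\
(ii) If $A'(\Q)$ contains a point of order~$r$, then the order of~$C$
is divisible by~$r$.
\end{thm}

For prime~$N$, this follows from Mazur's theorem~\cite{mazur:eisenstein}
that $J(\Q)_{\rm tor} = C$. For square free~$N$, the divisibility
statements are the main theorem of Agashe~\cite{agashe}. He shows that
$f$ is congruent to an Eisenstein series, by an induction that lowers
the level of modular forms modulo~$r$ one prime at a time. He then
obtains~(i) from a theorem of Tang~\cite{tang} on Stevens's cuspidal
groups, and (ii) from a theorem of Dummigan~\cite{dummigan}. Agashe
and Winters~\cite{agashe-winters} correct a step in the induction and
extend the method to abelian varieties attached to newforms.

Much stronger results are now known. Ohta~\cite{ohta} proved that
$J(\Q)_{\rm tor}$ and~$C$ have the same $r$-primary part for
$r \geq 5$, by computing indices of Eisenstein ideals; this includes
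the containment in~(i). Ribet and Wake~\cite{ribet-wake} reproved this
for $r \nmid 6N$ by a study of the Hecke algebra that avoids the index
computation, and Yoo~\cite{yoo} treated levels that are not square
free. Recently Najman, Nie, Wei, Zhu and Zou~\cite{najman} showed that
the rational torsion of~$J_0(N)$ is cuspidal for every~$N$, using the
unbounded denominators theorem of Calegari, Dimitrov and Tang. They
report that Laurent has also announced a proof using that theorem.

Our proof uses none of the results of the last two paragraphs. The idea
is to compare two logarithmic derivatives modulo~$r$. Following Serre
and Mazur, one embeds $J(\Q)[r]$ in the space of regular differentials
on~$X$ modulo~$r$, by sending the class of $\frac{1}{r}\dv(g)$
to~$dg/g$. A point of~$A(\Q)[r]$ goes to a differential pulled back
from~$A$, hence to a multiple of~$f\,dq/q$. On the other hand, with
$\mu$ the M\"obius function, the product
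$$u = \prod_{d \mid N} \Delta(dz)^{\mu(d) a_d}$$
turns out to be a modular unit with $du/u \equiv -24 f\,dq/q \bmod r$.
So $\frac{1}{r}\dv(u)$ defines a cuspidal class of order~$r$, of which
every point of~$A(\Q)[r]$ is a multiple.

Two things have to be checked along the way: that $u$ has weight zero,
and that its order at~$\infty$ is divisible by~$r$. These correspond to
the two places where \cite{agashe} lowers the level. We settle the first
by looking at a Weierstrass equation, and the second by applying the
Fricke involution of level~$2N$. As a result, we need no Hecke action
on~$J$, no Eisenstein ideal, no level lowering, and no formula for the
order of a cuspidal group. What we offer as new is this route to the
theorem; the origins of the individual ingredients are indicated where
they occur.

Section~\ref{sec:diff} states the standard facts on reduction
modulo~$r$ that we quote, and constructs the embedding.
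Section~\ref{sec:unit} proves the congruence for~$du/u$, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Throughout,
$r$ is a prime that does not divide~$6N$.

\section{Certain differentials modulo~$r$} \label{sec:diff}

Let $R$ be the localization of~$\Z$ at the prime ideal~$(r)$, and let a
bar denote reduction modulo~$r$. We quote the following two facts.

\begin{itemize}
\item[(a)] If $r \nmid M$, then $X_0(M)$ has a smooth projective model
over~$R$ with geometrically connected fibers, to which the Fricke
involution $W_M : z \mapsto -1/(Mz)$ extends. The cusp~$\infty$ is a
section, and the completion along it is ${\rm Spf}\, R[[q]]$, where
$q = e^{2 \pi i z}$ (see~\cite[Ch.~VI and~VII]{deligne-rapoport}).
\item[(b)] If an abelian variety~$B$ over~$\Q$ has good reduction at
the odd prime~$r$, then $B(\Q)_{\rm tor} \to \ov{B}(\F_r)$ is injective
(see~\cite[Appendix]{katz}).
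\end{itemize}

We use~(a) for $M = N$ and $M = 2N$, in the form of the $q$-expansion
principle: a rational function or differential on~$X_0(M)$ whose
$q$-expansion has coefficients in~$R$ is defined over~$\Q$ and has no
pole along the special fiber. (After multiplying by a power of~$1/j$,
one tests this in the completed local ring~$\Z_r[[q]]$.) Its reduction
has the reduced $q$-expansion, and is determined by that expansion
because the special fiber is irreducible.

\begin{lem}[Serre] \label{lem:serre}
Let $Y$ be a smooth, projective, geometrically connected curve
over~$\F_r$. For a divisor~$D$ on~$Y$ with $rD = \dv(g)$, put
$\delta_Y([D]) = dg/g$. This defines an injective homomorphism
$$\delta_Y : \Pic(Y)[r] \to H^0(Y, \Omega^1_Y).$$
If $\phi : Y' \to Y$ is a morphism of such curves, then
$\delta_{Y'} \circ \phi^* = \phi^* \circ \delta_Y$.
\end{lem}

\begin{proof}
The class of~$D$ determines~$g$ up to constants and $r$-th powers,
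whose logarithmic derivatives vanish. So $\delta_Y$ is a well defined
homomorphism. Near any point, $g$ is a unit times an $r$-th power, so
$dg/g$ is regular. If $dg = 0$, then $g = h^r$ for some
$h \in \F_r(Y)$, since $\F_r$ is perfect, and so $D = \dv(h)$.
Finally, if $\phi$ is not constant, then
$r \phi^* D = \dv(g \circ \phi)$, which gives the last assertion; if
$\phi$ is constant, then both sides are zero.
\end{proof}

By~(a), the Jacobian~$J$ has good reduction at~$r$, and its reduction
map is given by reducing divisor classes. Thus (b) and the lemma give
an {\em injective} homomorphism
\begin{equation} \label{eqn:delta}
\delta : J(\Q)[r] \to H^0(\ov{X}, \Omega^1_{\ov{X}}), \qquad
\delta(P) = \delta_{\ov{X}}(\ov{P}).
\end{equation}

The lemma is the easy part of~\cite[Prop.~10]{serre}. The idea of
combining it with the $q$-expansion principle is due to
Mazur~\cite[\S II.14]{mazur:eisenstein}, who used it to bound the
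kernel of a maximal ideal of the Hecke algebra. We shall instead
evaluate~$\delta$ on the points that interest us.

\section{Fourier coefficients and a modular unit} \label{sec:unit}

In this section, we assume that $A'(\Q)$ contains a point of order~$r$.
For a prime $\ell \nmid N$, we have $a_\ell = \ell + 1 - |A'(\F_\ell)|$.
For a prime $p \mid N$, we have $a_p = 1$ or $a_p = -1$ according as
the multiplicative reduction of~$A'$ at~$p$ is split or not. Put
$w_p = -a_p$, and $w_d = \prod_{p \mid d} w_p$ for $d \mid N$. The
differential $\omega_f = f\,dq/q$ on~$X$ satisfies
$W_p^* \omega_f = w_p \omega_f$, where $W_p$ is the Atkin-Lehner
involution at~$p$ \cite[Thm.~3]{atkin-lehner}. The product of the~$W_p$
is~$W_N$. As $N$ is square free, the group that they generate acts
transitively on the cusps.

\begin{lem} \label{lem:count}
If $\ell \nmid N$ is prime, then $a_\ell \equiv 1 + \ell \bmod r$.
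If $p \mid N$ is prime and $w_p = 1$, then $p \equiv -1 \bmod r$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime of good or non-split multiplicative reduction.
The points with nonsingular reduction have index at most $4 < r$
in~$A'(\Q_\ell)$, and the kernel of reduction has no point of odd prime
order \cite[VII.6.1, VII.3.1 and~VII.3.4]{silverman}. So $r$ divides
the order of the group of nonsingular $\F_\ell$-points of the
reduction. This order is $\ell + 1 - a_\ell$ in the good case and
$\ell + 1$ in the non-split case.
\end{proof}

\begin{lem} \label{lem:split}
We have $w_p = -1$ for some prime $p \mid N$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:count}, every prime factor of~$N$ is
then $-1$ modulo~$r$. In particular $N$ is odd, so $r$ divides
$|A'(\F_2)| \leq 5$, and $r = 5$. An elliptic curve over~$\Q$ with a
rational point of order~$5$ has a Tate normal form
$$y^2 + (1-t)xy - ty = x^3 - tx^2, \qquad t \in \Q^\times,$$
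of discriminant $t^5(t^2 - 11t - 1)$ \cite[Table~3]{kubert}. Writing
$t = m/n$ in lowest terms and rescaling, we get the equation
$$y^2 + (n-m)xy - mn^2 y = x^3 - mn x^2.$$
Modulo a prime $p \mid mn$, this becomes $y(y + (n-m)x) = x^3$ with
$n - m \not\equiv 0$. That curve has a node with rational tangents,
which would give $w_p = -1$. Hence $t = \pm 1$ and the discriminant
is~$-11$. But then $11 \mid N$, although $11 \not\equiv -1 \bmod 5$.
\end{proof}

The statements of these two lemmas are in~\cite[\S3]{agashe}, where the
second half of Lemma~\ref{lem:count} is credited to Dummigan and
Lemma~\ref{lem:split} is proved by the induction mentioned in the
introduction. Detecting split reduction by means of small primes or
normal forms is a familiar device; compare
\cite[\S III.5]{mazur:eisenstein} and~\cite{lorenzini}.

Now let $\Delta = q \prod_{n \geq 1} (1 - q^n)^{24}$, and put
$$u = \prod_{d \mid N} \Delta(dz)^{w_d}, \qquad
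c = \sum_{d \mid N} w_d\, d.$$
By Lemma~\ref{lem:split}, the weight of~$u$ is
$12 \sum_{d \mid N} w_d = 12 \prod_{p \mid N} (1 + w_p) = 0$. Its
$q$-expansion lies in $q^c (1 + q\Z[[q]])$. So $u$ is a rational
function on~$X$ over~$\Q$, with zeros and poles only at the cusps.

\begin{prop} \label{prop:unit}
We have $d\ov{u}/\ov{u} = -24\, \ov{\omega}_f$ on~$\ov{X}$, and
$\dv(u) = rD$ for a divisor~$D$ on~$X$ supported on the cusps.
\end{prop}

\begin{proof}
Let $\sigma(n)$ be the sum of the divisors of~$n$. From
$d\Delta/\Delta = (1 - 24 \sum_{n \geq 1} \sigma(n) q^n)\,dq/q$, we get
$du/u = (c - 24 \sum_{n \geq 1} b_n q^n)\,dq/q$, where
$$\sum_{n \geq 1} b_n n^{-s}
= \zeta(s) \zeta(s-1) \prod_{p \mid N} (1 + w_p\, p^{1-s}).$$
We compare the Euler factors of this series with those of
$\sum a_n n^{-s}$, as power series in a variable~$T$. For
$\ell \nmid N$ and $p \mid N$, Lemma~\ref{lem:count} gives, modulo~$r$,
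$$\frac{1}{(1-T)(1-\ell T)} \equiv \frac{1}{1 - a_\ell T + \ell T^2},
\qquad
\frac{1 + w_p\, p T}{(1-T)(1-pT)} \equiv \frac{1}{1 - a_p T}$$
(the second is an equality if $w_p = -1$, and uses $p \equiv -1$ if
$w_p = 1$). Hence $b_n \equiv a_n \bmod r$ for all $n \geq 1$. In other
words, the differential $\eta = du/u + 24\, \omega_f$ has the form
$$\eta = h(q)\,\frac{dq}{q}, \qquad h \in \Z[[q]], \qquad
h \equiv c \bmod r.$$

We next show that $\ov{\eta} = 0$. For $d \mid N/p$, the operator~$W_p$
in weight~$12$ interchanges $\Delta(dz)$ and~$\Delta(pdz)$ up to
constant factors. Therefore
\begin{equation} \label{eqn:al}
u \circ W_p = ({\rm constant}) \cdot u^{w_p}.
\end{equation}
It follows that $W_p^* \eta = w_p \eta$ for all $p \mid N$, and so
$W_N^* \eta = w_N \eta$. Now regard $\eta$ as a differential
on~$X_0(2N)$, with the same $q$-expansion. Since $W_{2N}(z) = W_N(2z)$,
we have
$$W_{2N}^*\, \eta = 2 w_N\, h(q^2)\,\frac{dq}{q}.$$
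But $h(q^2) \equiv c \equiv h(q) \bmod r$, so by~(a),
$$W_{2N}^*\, \ov{\eta} = 2 w_N\, \ov{\eta}$$
on the reduction of~$X_0(2N)$. As $W_{2N}$ is an involution, this gives
$\ov{\eta} = 4 \ov{\eta}$, and so $\ov{\eta} = 0$ because $r \neq 3$.
Thus $h \equiv 0 \bmod r$, which proves the first assertion and shows
that $r \mid c$.

Finally, $u$ has order~$c$ at~$\infty$, so by~(\ref{eqn:al}) it has
order~$\pm c$ at every cusp. This proves the second assertion.
\end{proof}

Eta products with the Atkin-Lehner signs as exponents were used by
Dummigan~\cite{dummigan} and by Byeon and Yhee~\cite{byeon-yhee} to
study torsion on optimal curves. The Eisenstein series corresponding
to~$du/u$ appears in~\cite{ohta}, and logarithmic derivatives of
modular units play a role in~\cite[\S4]{ribet-wake} as well. The
principle that a nonzero constant is not the $q$-expansion of a form of
weight~$2$ modulo~$r$ is also known
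(see~\cite[\S II.5]{mazur:eisenstein} for prime level); the passage to
level~$2N$ proves directly the case of it that we need.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We begin with~(ii), so suppose that $A'(\Q)$ contains a point of
order~$r$. Let $Q$ be the class of the divisor~$D$ of
Proposition~\ref{prop:unit}. Since $rD = \dv(u)$, the divisor~$D$ has
degree zero and is defined over~$\Q$, and $Q \in C \cap J(\Q)[r]$. Both
$u$ and~$1/u$ have integral $q$-expansions, so the divisor of~$u$ on
the smooth model of~$X$ has no vertical component. Hence
$\dv(\ov{u}) = r \ov{D}$, and
\begin{equation} \label{eqn:Q}
\delta(Q) = d\ov{u}/\ov{u} = -24\, \ov{\omega}_f.
\end{equation}
This is not zero, since $a_1 = 1$ and $r \nmid 24$. So $Q$ is a point
of~$C$ of order~$r$, which proves~(ii).

For~(i), we may take $A' = A$, so that $Q$ is defined and
(\ref{eqn:Q}) holds. Let $\mathcal{A}$ be the N\'eron model of~$A$
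over~$R$, which is an elliptic curve over~$R$, and let $\omega_A$
generate its module of regular differentials. Since $A$ is the quotient
of~$J$ attached to~$f$, we have $\pi^* \omega_A = \lambda \omega_f$ for
some $\lambda \in \Q$. By the N\'eron mapping property, $\pi$ extends
to a morphism from the smooth model of~$X$ to~$\mathcal{A}$. So
$\lambda \omega_f$ is regular on that model, and its first Fourier
coefficient~$\lambda$ lies in~$R$. The reduction
$\ov{\pi} : \ov{X} \to \ov{A}$ thus satisfies
$\ov{\pi}^* \ov{\omega}_A = \ov{\lambda}\, \ov{\omega}_f$.

Let $P \in A(\Q)[r]$. As a point of~$J$, it equals $\pi^* L$ for a
$\Q$-rational divisor class~$L$ on~$A$ with $rL = 0$. The regular
differential $\delta_{\ov{A}}(\ov{L})$ is a multiple
of~$\ov{\omega}_A$, so by Lemma~\ref{lem:serre} and~(\ref{eqn:Q}),
$$\delta(P) = \delta_{\ov{X}}(\ov{\pi}^* \ov{L})
= \ov{\pi}^* \delta_{\ov{A}}(\ov{L})
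\in \F_r \cdot \ov{\omega}_f = \F_r \cdot \delta(Q).$$
Since the map~(\ref{eqn:delta}) is injective, $P$ is a multiple of~$Q$,
and therefore lies in~$C$. This proves~(i). \qed

\begin{rmk}
The proof identifies the torsion: in case~(i), the group $A(\Q)[r]$ is
generated by the class of $\frac{1}{r}\dv(u)$. For instance, if
$N = 11$ and $r = 5$, then $u = \Delta(z)/\Delta(11z)$, $c = -10$, and
$D = 2(0) - 2(\infty)$.
\end{rmk}

\end{document}
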